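\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On Signs of Fourier Coefficients of Generic Hecke--Maass Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$ the non-zero terms of the sequence $\{\Re A(m,1)\}_m$ have a positive proportion of sign changes. This was previously known for self-dual forms. In arbitrary rank we obtain the same conclusion whenever the Hecke eigenvalues are non-zero at a positive proportion of the primes, and hence unconditionally for regular algebraic cusp forms. We also show that $\{A(m,m)\}_{m\le X}$ has $\gg_\varepsilon X^{1/2-\varepsilon}$ sign changes for every $\mathrm{GL}_3$ form. Finally, for every Hecke--Maass cusp form of any rank $n\ge3$, at least one of $\Re A(m,1,\dots,1)$ and $A(m,1,\dots,1,m)$ has $\gg_\varepsilon X^{1-\varepsilon}$ sign changes up to $X$.
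\end{abstract}

\maketitle

\section{Introduction}

The signs of Hecke eigenvalues are expected to change about as often as those of a random sequence. The eigenvalues may vanish, so the natural conjecture is that the number of sign changes up to $X$ has the same order of magnitude as the number of non-zero terms. We then speak of a \emph{positive proportion of sign changes}. Matom\"aki and Radziwi{\l\l} \cite{MR0} proved this for classical cusp forms.

Let $\phi$ be a Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$, with Fourier coefficients $A(m_1,m_2)$ normalised by $A(1,1)=1$. If $\phi$ is self-dual, the Hecke eigenvalues $A(m,1)$ are real. In that case Lau, Liu and Wu \cite{LLW} found $\gg X^{1/3}$ sign changes, and J\"a\"asaari \cite{J1} found $\gg X^{5/6-\varepsilon}$; see also \cite{LNW}. J\"a\"asaari \cite{J2} has recently obtained a positive proportion for these forms. He did the same for self-dual forms of higher rank under the Ramanujan--Petersson conjecture.

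Self-dual forms on $\mathrm{GL}_3$ are lifts from $\mathrm{GL}_2$, and they have density zero in the spectrum. For the other, generic, forms two real sequences have been studied. For $\Re A(m,1)$, Hulse, Kuan, Lowry-Duda and Walker \cite{HKLW} obtained $\gg X^{2/23-\varepsilon}$ sign changes. The sequence $A(m,m)$ was treated in \cite{J1} by averaging over a family of forms, a method which gives no information about a prescribed form. Our first result settles the order of magnitude for the first sequence.

\begin{theorem}\label{GL3}
Let $\phi$ be any Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$. Let $|z|=1$, with $z\ne\pm i$ if $\phi$ is self-dual. Then the number of sign changes of $\{\Re(zA(m,1))\}_{m\le X}$ is
\[
\asymp\#\{m\le X:A(m,1)\neq0\}\asymp X\prod_{\substack{p\le X\\A(p,1)=0}}\Big(1-\frac1p\Big).
\]
This quantity is $\gg X/(\log X)^{1-c}$ for an absolute constant $c>0$.
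\end{theorem}

We deduce this from a theorem valid in every rank. It assumes neither self-duality nor any bound towards the Ramanujan--Petersson conjecture.

\begin{theorem}\label{general}
Let $n\ge2$, and let $\pi$ be a cuspidal automorphic representation of $\mathrm{GL}_n(\mathbb A_{\mathbb Q})$ whose central character has finite order. Write $L(s,\pi)=\sum_m\lambda(m)m^{-s}$. Suppose that the primes with $\lambda(p)\ne0$ have positive lower density. If $|z|=1$ and $\Re(z\lambda(m))$ does not vanish identically, then the number of sign changes of $\{\Re(z\lambda(m))\}_{m\le X}$ is
\[
\asymp\#\{m\le X:\lambda(m)\neq0\}\asymp X\prod_{\substack{p\le X\\\lambda(p)=0}}\Big(1-\frac1p\Big).
\]
\end{theorem}

\begin{corollary}\label{algebraic}
The conclusion of Theorem \ref{general} holds for the unitary normalisation of every regular algebraic cuspidal representation of $\mathrm{GL}_n(\mathbb A_{\mathbb Q})$, $n\geq2$. The density hypothesis also holds whenever $\pi$ satisfies the Ramanujan--Petersson conjecture.
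\end{corollary}

For $n=3$ we verify the density hypothesis by means of the adjoint lift to $\mathrm{GL}_8$. Gan \cite{Gan} constructed this lift under a local condition, which was removed in the recent preprint \cite{Tri}. The lift bounds the fourth moment of $A(p,1)$, and we pass from the fourth moment to non-vanishing as in \cite{J2}.

The new difficulty is in Theorem \ref{general}. The short interval theorem of Matom\"aki and Radziwi{\l\l} \cite{MR2} produces sign changes of real multiplicative functions. A complex multiplicative function, however, may point in the direction of $m^{it}$ for $m\le X$, with $|t|$ a small power of $X$. Its real part then has very few sign changes. The known zero-free regions for $L(s,\pi)$ give no information about primes that are small compared with $|t|$, so they do not exclude this.

We use prime powers instead. Suppose that the sign changes are rare and that the arguments of the $\lambda(m)$ fill the circle. Comparing short intervals at $x,px,p^2x,\dots$ shows that the numbers $\lambda(p^j)$ must point in the directions $\omega_p^j$ for some $\omega_p$. The Euler factor is the reciprocal of a polynomial whose leading coefficient is a root of unity, and this forces $\omega_p$ to be a root of unity of bounded order. So the arguments cannot fill the circle, and they cluster at finitely many points. In that case the short averages lie on a polygon, while the short interval theorem makes them rotate. Hence they are constant, which contradicts multiplicativity.

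Our next result concerns the second sequence.

\begin{theorem}\label{diagonal}
Let $\phi$ be any Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$, and let $\varepsilon>0$.

(i) The sequence $\{A(m,m)\}_{m\le X}$ has $\gg_\varepsilon X^{1/2-\varepsilon}$ sign changes.

(ii) It has $\gg_\varepsilon X^{1-\varepsilon}$ sign changes if $A(p,1)^3$ is bounded away from $1$ on some set of primes of positive lower density.
\end{theorem}

For Maass forms of large rank the unconditional bounds in the literature, such as $X^{1/n}$ in \cite{LLW}, have exponents that tend to zero with $n$. If the two sequences are considered together, the exponent $1$ can be reached in every rank.

\begin{theorem}\label{allranks}
Let $n\ge3$, let $\phi$ be any Hecke--Maass cusp form for $\mathrm{SL}_n(\mathbb Z)$, and let $\varepsilon>0$. For every large $X$, at least one of the sequences
\[
\{\Re A(m,1,\dots,1)\}_{m\le X}\qquad\text{and}\qquad\{A(m,1,\dots,1,m)\}_{m\le X}
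\]
has $\gg_\varepsilon X^{1-\varepsilon}$ sign changes.
\end{theorem}

These results fall short of the full conjecture in two respects. We do not prove the density hypothesis of Theorem \ref{general} for Maass forms with $n\ge4$. We also cannot exclude that $A(p,1)^3\to1$ along almost all primes, and this is the reason for the exponent $1/2$ in Theorem \ref{diagonal}(i). Only Theorems \ref{GL3} and \ref{diagonal} depend on \cite{Tri}.

\section{Notation}

A sign change of a real sequence $a$ is a pair $m<m'$ such that $a(m)a(m')<0$ and $a$ vanishes strictly between $m$ and $m'$. We write $V(a;X)$ for the number of such pairs with $m'\le X$. Any interval on which $a$ takes both signs contains such a pair.

The letters $p$ and $q$ denote primes, and densities of sets of primes are natural densities. We write $x\sim X$ for $X\le x\le2X$, and $\mathbb T$ for the unit circle. Implied constants may depend on the form and on $z$, and $X$ is always large.

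\section{Useful results}

Let $\pi$ be a unitary cuspidal representation of $\mathrm{GL}_n(\mathbb A_{\mathbb Q})$ with central character $\chi$. The coefficients $\lambda(m)$ are multiplicative, and $L(s,\pi)$ is entire if $n\ge2$. At an unramified prime,
\begin{equation}\label{euler}
\sum_{j\ge0}\lambda(p^j)x^j=\prod_{i=1}^n(1-\alpha_{i,p}x)^{-1},\qquad\prod_{i=1}^n\alpha_{i,p}=\chi(p).
\end{equation}
The multiset of Satake parameters $\alpha_{i,p}$ is invariant under $\alpha\mapsto1/\overline\alpha$, and $|\alpha_{i,p}|<p^{1/2}$ by \cite{JS}.

We need the following theorem of Shahidi \cite{Sh1,Sh2}.

\begin{lemma}\label{shahidi}
For unitary cuspidal $\sigma$ and $\sigma'$, the partial $L$-functions $L^S(s,\sigma\times\sigma')$ and $L^S(s,\sigma,\wedge^2)$ are meromorphic and have no zeros on the line $\Re s=1$.
\end{lemma}

The only pole of $L^S(s,\pi\times\widetilde\pi)$ in $\Re s\ge1$ is a simple pole at $s=1$. The Wiener--Ikehara theorem therefore gives
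\begin{equation}\label{PNT}
\sum_{\substack{p^j\le x\\p\text{ unramified}}}\big|\alpha_{1,p}^j+\dots+\alpha_{n,p}^j\big|^2\log p=(1+o(1))x.
\end{equation}

For a Hecke--Maass cusp form for $\mathrm{SL}_n(\mathbb Z)$, $n\geq 3$, we have $\chi=1$ and $\lambda(m)=A(m,1,\dots,1)$. The function $A(m,1,\dots,1,m)$ is real and multiplicative. The Hecke relations \cite[Chapters 6 and 9]{Gol} give
\begin{equation}\label{hecke1}
A(p,1,\dots,1,p)=|\lambda(p)|^2-1.
\end{equation}
When $n=3$ they also give $\lambda(p^2)=\lambda(p)^2-\overline{\lambda(p)}$ and
\begin{equation}\label{hecke2}
A(p^2,p^2)=|\lambda(p^2)|^2-|\lambda(p)|^2=|\lambda(p)|^4-2\Re\lambda(p)^3.
\end{equation}

The next statement is the weak adjoint lift \cite[Corollary 3.10]{Tri}, which extends \cite{Gan}.

\begin{lemma}\label{adjoint}
Let $\pi$ be a unitary cuspidal representation of $\mathrm{GL}_3(\mathbb A_{\mathbb Q})$. There is an automorphic representation $\Pi$ of $\mathrm{GL}_8(\mathbb A_{\mathbb Q})$ whose Satake parameters at all but finitely many $p$ are $1$, $1$ and the six numbers $\alpha_{i,p}/\alpha_{j,p}$ with $i\ne j$.
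\end{lemma}

We turn to multiplicative functions. Call a multiplicative function $f$ \emph{admissible} if $|f(m)|\in\{0,1\}$ for all $m$ and the primes with $f(p)\neq0$ have positive lower density. Put
\[
\Delta_f(X):=\prod_{p\le X,\ f(p)=0}\Big(1-\frac1p\Big).
\]
For admissible $f$ we have
\begin{equation}\label{count}
\sum_{m\le X}|f(m)|\asymp_f X\Delta_f(X).
\end{equation}
The upper bound follows from \cite[Theorem 01]{HT}. For the lower bound, count the integers $m=kp$ with $k\le X^{1/3}<p$, and use
\[
\log y\ll\sum_{k\le y}\frac{\mu(k)^2}k\le\Delta_f(y)^{-1}\sum_{k\le y}\frac{|f(k)|}k.
\]

The following is a qualitative form of a theorem of Matom\"aki and Radziwi{\l\l} \cite[Theorem 1.9]{MR2}. Their hypothesis is that $\sum_{w<p\le y}|f(p)|/p\ge\alpha\sum_{w<p\le y}1/p-O(1/\log w)$ for some $\alpha>0$. It holds for admissible $f$ by partial summation.

\begin{lemma}\label{MR}
Let $f$ be admissible. Suppose that $h\le X^{1/20}$ and $h\Delta_f(X)\to\infty$. There is a real number $t=t(X)$ such that, for all $x\sim X$ outside a set of measure $o(X)$,
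\[
\sum_{x<m\le x+h}f(m)=\int_x^{x+h}u^{it}\,\mathrm du\cdot\frac1X\sum_{X<m\le2X}f(m)m^{-it}+o(h\Delta_f(X)).
\]
If $f$ is real-valued, one may take $t=0$.
\end{lemma}

Finally, we use the mean value theorem \cite[Theorem 9.1]{IK},
\begin{equation}\label{MVT}
\int_{-U}^U\Big|\sum_{m\le M}c_mm^{it}\Big|^2\mathrm dt\ll(U+M)\sum_{m\le M}|c_m|^2,
\end{equation}
and a standard consequence of the Vinogradov--Korobov zero-free region for $\zeta(s)$ \cite[Chapter 8]{IK}. For fixed $w\in C_c^\infty(0,\infty)$ and $B>0$, uniformly for $|t|\le P^B$,
\begin{equation}\label{VK}
\frac1P\sum_pw(p/P)p^{it}\log p=\int_0^\infty w(u)(Pu)^{it}\,\mathrm du+O\big((\log P)^{-B}\big).
\end{equation}

\section{Proof of Theorem \ref{general}}

Write $a(m):=\Re(z\lambda(m))$ and
\[
S_Q:=\{m:(m,Q)=1,\ \lambda(m)\ne0\}.
\]
For $m\in S_1$ put $g(m):=\lambda(m)/|\lambda(m)|$. The proof depends on the set of limiting directions
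\[
\Gamma:=\bigcap_{Q\ge1}\overline{g(S_Q)}\subset\mathbb T.
\]
By compactness, every neighbourhood of $\Gamma$ contains $g(S_Q)$ for some $Q$.

\subsection{The limiting directions}
The three lemmas of this subsection do not use the density hypothesis.

\begin{lemma}\label{group}
The set $\Gamma$ is either $\mathbb T$ or the group of $r$th roots of unity for some $r\ge2$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is closed and contains $1$. Let $\gamma,\gamma'\in\Gamma$ and $Q\ge1$. Approximate $\gamma$ by $g(d)$ with $d\in S_Q$, and then $\gamma'$ by $g(d')$ with $d'\in S_{Qd}$. Then $g(dd')$ approximates $\gamma\gamma'$. So $\Gamma$ is a closed subsemigroup of $\mathbb T$, and hence a closed subgroup.

Suppose that $\Gamma=\{1\}$. Then for some $Q$ we have $\Re\lambda(m)\ge|\lambda(m)|/2$ whenever $(m,Q)=1$. The series $\sum_{(m,Q)=1}\Re\lambda(m)m^{-s}$ has non-negative coefficients and an entire continuation. By Landau's theorem it converges everywhere. In particular $\sum_j|\lambda(p^j)|<\infty$ for unramified $p\nmid Q$. This is impossible, because the rational function in \eqref{euler} has a pole in $|x|\le1$.
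\end{proof}

We shall use the following fact twice. If $w,w'\in\mathbb T$ make an angle $\theta\in(0,\pi]$, then
\begin{equation}\label{arcs}
\{v\in\mathbb T:\Re(vw)\Re(vw')<0\}\text{ consists of two antipodal open arcs of length }\theta.
\end{equation}

\begin{lemma}\label{circle}
Suppose that $\Gamma=\mathbb T$. There are an integer $Q$ and a finite set $\mathcal B\subset\mathbb N$ with the following property. If $I$ is an interval such that $bI$ meets $S_Q$ for every $b\in\mathcal B$, then $a$ takes both signs on $bI$ for some $b\in\mathcal B$.
\end{lemma}

\begin{proof}
Call an unramified prime $p$ \emph{straight} if there is $\omega\in\mathbb T$ such that $\lambda(p^j)\omega^{-j}\ge0$ for all $j$. In that case \eqref{euler} shows that the polynomial $\prod_i(1-\alpha_{i,p}\omega^{-1}x)$ has real coefficients. Its leading coefficient gives $\omega^n=\pm\chi(p)$. So $\omega^{2nk}=1$, where $k$ is the order of $\chi$. If every unramified prime were straight, $\Gamma$ would be finite. Hence some unramified prime $q$ is not straight.

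Let $J:=\{j\ge1:\lambda(q^j)\ne0\}$. The map $j\mapsto g(q^j)$ on $J$ does not extend to a character of $\mathbb Z$. It therefore does not extend to a character of the subgroup generated by $J$, so it violates some additive relation. That is, there are elements of $J$ with
\[
i_1+\dots+i_u=j_1+\dots+j_v=:L,\qquad
\eta:=\frac1{u+v}\Big|\prod_{\nu\le u}g(q^{i_\nu})-\prod_{\nu\le v}g(q^{j_\nu})\Big|>0.
\]
Since $\Gamma=\mathbb T$, there is a finite set $\mathcal D\subset S_q$ containing $1$ such that $g(\mathcal D)$ meets every open arc of length $\eta$. Put
\[
Q:=q\prod_{d\in\mathcal D}d,\qquad\mathcal B:=\{dq^l:d\in\mathcal D,\ 0\le l\le L\}.
\]

Given $I$, choose $m_l\in S_Q\cap q^lI$ for $0\le l\le L$. Walk from $0$ to $L$ once with the steps $i_\nu$ and once with the steps $j_\nu$. If every step $l\to l+j$ had $|g(q^j)g(m_l)-g(m_{l+j})|<\eta$, the triangle inequality would contradict the definition of $\eta$. So for some step
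\[
|g(q^jm_l)-g(m_{l+j})|\ge\eta.
\]
Both $q^jm_l$ and $m_{l+j}$ lie in $q^{l+j}I$, and both are coprime to all members of $\mathcal D$. By \eqref{arcs} there is $d\in\mathcal D$ with $a(dq^jm_l)\,a(dm_{l+j})<0$. Take $b=dq^{l+j}$.
\end{proof}

When $\Gamma$ has finite order $r$, call two of its points \emph{separated} if they are distinct and, in case $r\ge4$, not adjacent.

\begin{lemma}\label{finite}
Suppose that $\Gamma$ has finite order $r$. There are an integer $Q$, a finite set $\mathcal B\subset\mathbb N$ and a multiplicative function $g_0:S_Q\to\Gamma$ such that:

(i) $g_0(S_{Q'})=\Gamma$ for every multiple $Q'$ of $Q$;

(ii) if $g_0(m)$ and $g_0(m')$ are separated, then $a(bm)a(bm')<0$ for some $b\in\mathcal B$;

(iii) for each $\gamma\in\Gamma$ there are $b_+,b_-\in\mathcal B$ with $a(b_+m)>0>a(b_-m)$ whenever $g_0(m)=\gamma$.
\end{lemma}

\begin{proof}
Choose $b_0$ with $a(b_0)\ne0$ and put $z':=zg(b_0)$, so that $\Re z'\neq0$. Take $0<\eta<1/r$ smaller than every non-zero $|\Re(z'\gamma)|$ with $\gamma\in\Gamma$. There is a multiple $Q_0$ of $b_0$ such that $g(S_{Q_0})$ lies within $\eta$ of $\Gamma$. For $m\in S_{Q_0}$ let $g_0(m)$ be the point of $\Gamma$ nearest to $g(m)$. Distinct points of $\Gamma$ are at distance at least $4/r>3\eta$, so $g_0$ is multiplicative. Property (i) holds for all multiples of $Q_0$, by the definition of $\Gamma$.

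Choose a finite set $\mathcal D\subset S_{Q_0}$ with $g_0(\mathcal D)=\Gamma$. Put $Q:=Q_0\prod_{d\in\mathcal D}d$ and $\mathcal B:=b_0\mathcal D$. For $d\in\mathcal D$ and $m\in S_Q$, the number $a(b_0dm)$ has the sign of $\Re(z'g_0(d)g_0(m))$ whenever the latter is non-zero. The numbers $\Re(z'\gamma)$ sum to zero over $\Gamma$ and are not all zero. This gives (iii).

For (ii) we must show that for separated $\zeta,\zeta'$ there is $\gamma\in\Gamma$ with $\Re(z'\gamma\zeta)\Re(z'\gamma\zeta')<0$. If $r=2$, take $\gamma=1$. If $r=3$, each arc in \eqref{arcs} has length $2\pi/3$ and meets $\Gamma\cup(-\Gamma)$, so one of the two meets $\Gamma$. If $r\ge4$, the arcs have length at least $4\pi/r$, so they meet $\Gamma$.
\end{proof}

\subsection{Short intervals}
Put $\Delta(X):=\prod_{p\le X,\,\lambda(p)=0}(1-1/p)$. The indicator function of $S_Q$ is admissible, so \eqref{count} gives
\begin{equation}\label{countQ}
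\#(S_Q\cap[1,X])\asymp_QX\Delta(X).
\end{equation}
The case $Q=1$ gives the count of non-zero terms and the upper bound in Theorem \ref{general}.

Suppose that the lower bound fails. Then $V(a;Y)\le Y\Delta(Y)/H^3$ along a sequence $Y\to\infty$, where $H\to\infty$ and $H\le\log Y$. All limits below are taken along this sequence or a subsequence. Put
\[
X:=Y/H,\qquad\Delta:=\Delta(Y),\qquad h:=H/\Delta.
\]
Then $h\ll(\log X)^2$, and $\Delta(uX)=(1+o(1))\Delta$ for each fixed $u>0$.

We say that a property holds for \emph{almost all} $x$ if, for every fixed $C$, it fails only on a subset of $[X/C,CX]$ of measure $o(X)$. This notion is preserved by fixed dilations and by translations of size $O(h)$.

A given sign change lies in $(x,x+Ch]$ only for a set of $x$ of measure at most $Ch$, and $hV(a;Y)\le X/H$. Hence, for every fixed $C$,
\begin{equation}\label{rare}
\text{for almost all $x$, the sequence $a$ does not take both signs on }(x,x+Ch].
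\end{equation}

Next, for every fixed $Q$ there is $\rho_Q=\rho_Q(X)\asymp_Q\Delta$ such that
\begin{equation}\label{full}
\#(S_Q\cap(x,x+h])=(1+o(1))\rho_Qh\qquad\text{for almost all }x.
\end{equation}
Indeed, apply Lemma \ref{MR} to the indicator function of $S_Q$ on $[uX,2uX]$, for fixed $u$. Comparing overlapping ranges shows that the density of $S_Q$ in $(uX,2uX]$ is independent of $u$ up to $o(\Delta)$. By \eqref{countQ}, the set $S_Q$ has $\asymp_QX\Delta$ elements in $(X,2^jX]$ for a large fixed $j$. So this common density is $\asymp_Q\Delta$, and \eqref{full} follows.

If $\Gamma=\mathbb T$, then \eqref{full} shows that Lemma \ref{circle} applies to $I=(x,x+h]$ for almost all $x$. Its conclusion contradicts \eqref{rare}.

\subsection{The case of finite $\Gamma$}
Let $Q$ and $g_0$ be as in Lemma \ref{finite}. Let $M(x)$ be the average of $g_0$ over $S_Q\cap(x,x+h]$. If $r\le3$, put $\mathcal K:=\Gamma$. If $r\ge4$, let $\mathcal K$ be the boundary of the regular polygon with vertex set $\Gamma$. The set $\mathcal K$ is compact, avoids $0$, and meets each circle centred at $0$ in at most $2r$ points.

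By \eqref{rare} and Lemma \ref{finite}(ii), for almost all $x$ no two values of $g_0$ on $S_Q\cap(x,x+h]$ are separated. These values then form a single point or, if $r\geq4$, possibly two adjacent points. Thus
\begin{equation}\label{polygon}
M(x)\in\mathcal K\qquad\text{for almost all }x.
\end{equation}

Fix $u>0$, and extend $g_0$ by zero to an admissible function on $\mathbb N$. By Lemma \ref{MR} and \eqref{full}, there are $c=c(X)=O(1)$ and $t=t(X)$ such that, for almost all $x\in[uX,2uX]$,
\begin{equation}\label{rotate}
M(x)=cE(x)+o(1),\qquad E(x):=\int_0^1(x+hv)^{it}\,\mathrm dv.
\end{equation}

We claim that $t\to0$. Otherwise $|t|\ge\tau$ along a subsequence, for some fixed $\tau\in(0,1]$. Fix $2r+1$ distinct numbers $\theta_j\in[0,\tau/10]$ and put $\kappa_j:=e^{\theta_j/t}$. Then $|\log\kappa_j|\le1/10$ and $|t(1-\kappa_j^{-1})|\ll1$. For $x\asymp X$ it follows that
\[
E(\kappa_jx)=e^{i\theta_j}\int_0^1(x+hv/\kappa_j)^{it}\,\mathrm dv=e^{i\theta_j}E(x)+O(h/X).
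\]
We can choose $x\in[1.2uX,1.8uX]$ such that \eqref{polygon} and \eqref{rotate} hold at every $\kappa_jx$. Any limit point $w$ of $cE(x)$ then satisfies $e^{i\theta_j}w\in\mathcal K$ for all $j$. This is impossible, and the claim follows.

So $E(x)=X^{it}+o(1)$, and $M(x)$ is constant up to $o(1)$ for almost all $x\in[uX,2uX]$. Compare overlapping ranges and pass to a subsequence. We obtain a fixed $w_0\in\mathcal K$ such that $M(x)=w_0+o(1)$ for almost all $x$.

If $w_0\in\Gamma$, put $\Sigma:=\{w_0\}$. Otherwise $r\ge4$, and we let $\Sigma$ consist of the two ends of the edge containing $w_0$. There is a real affine function on $\mathbb C$ that vanishes at $w_0$ and on $\Sigma$, and is positive on $\Gamma\setminus\Sigma$. Averaging it over the values of $g_0$ gives
\begin{equation}\label{concentrated}
\#\{m\in S_Q\cap(x,x+h]:g_0(m)\notin\Sigma\}=o(h\Delta)\qquad\text{for almost all }x.
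\end{equation}

By Lemma \ref{finite}(i) we can fix $d\in S_Q$ such that $g_0(d)\Sigma$ is disjoint from $\Sigma$. By \eqref{full} and \eqref{concentrated}, for almost all $x$ there are $\gg h\Delta$ integers $m\in S_{Qd}\cap(x,x+h]$ with $g_0(m)\in\Sigma$. Their multiples $dm$ lie in $S_Q\cap(dx,dx+dh]$ and satisfy $g_0(dm)\notin\Sigma$. This contradicts \eqref{concentrated}, applied at the points $dx+jh$ with $0\le j<d$. The proof of Theorem \ref{general} is complete. \qed

\section{Proofs of Theorem \ref{GL3} and Corollary \ref{algebraic}}

Let $\phi$ be a Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$, so that $\lambda(m)=A(m,1)$. The Satake parameters at $p$ have moduli $R_p,1,R_p^{-1}$, where $1\le R_p\le|\lambda(p)|+2$.

By \cite{Lan}, the representation $\Pi$ of Lemma \ref{adjoint} is a constituent of a representation induced from $\bigotimes_i\sigma_i|\det|^{u_i}$. Here $\sigma_i$ is unitary cuspidal on $\mathrm{GL}_{n_i}$, the $u_i$ are real, and $\sum_in_i=8$. By \eqref{PNT} there are infinitely many $p$ with $|\lambda(p)|\le2$. At the large primes among these, all Satake parameters of $\Pi$ have modulus in $[1/16,16]$. The product of those in the $i$th block has modulus $p^{-n_iu_i}$. Hence every $u_i$ is zero. For all large $p$ we deduce that
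\begin{equation}\label{Rp}
R_p^2<p^{1/2},\qquad|\lambda(p)|^2-1=\sum_i\lambda_{\sigma_i}(p).
\end{equation}

The Cauchy--Schwarz inequality and \eqref{PNT} for the $\sigma_i$ now give
\[
\sum_{p\le x}(|\lambda(p)|^2-1)^2\log p\le(64+o(1))x.
\]
Consider \eqref{PNT} for $\phi$ itself. The terms with $j=2$ contribute $\ll\sum_{p\le\sqrt x}R_p^4\log p\ll\sqrt x$. The terms with $j\ge3$ contribute $o(x)$, by \eqref{Rp} for large $p$ and by $R_p<p^{1/2}$ for the others. Therefore
\begin{equation}\label{moments}
\sum_{p\le x}|\lambda(p)|^2\log p=(1+o(1))x,\qquad\sum_{p\le x}|\lambda(p)|^4\log p\le(65+o(1))x.
\end{equation}
By Cauchy--Schwarz, the primes with $\lambda(p)\ne0$ have lower density at least $1/65$.

If $\Re(z\lambda(m))$ vanishes identically, then $m=1$ gives $z=\pm i$. All $\lambda(m)$ are then real, so $\phi$ is self-dual. Theorem \ref{GL3} now follows from Theorem \ref{general}, with $c=1/66$. \qed

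\medskip
Next let $\pi$ be the unitary normalisation of a regular algebraic cuspidal representation. Its central character has finite order. Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. By \cite{HLTT,Sch} there is a continuous $n$-dimensional $\ell$-adic Galois representation whose Frobenius trace at all large $p$ is $p^w\lambda(p)$, for a fixed real $w$. The trace equals $n$ at the identity, so it is non-zero on some open normal subgroup. Thus $\lambda(p)\ne0$ for all large $p$ that split completely in a certain number field. These primes have positive density by Chebotarev's theorem.

Under the Ramanujan--Petersson conjecture, \eqref{PNT} and $|\lambda(p)|\le n$ give lower density at least $n^{-2}$. This proves Corollary \ref{algebraic}. \qed

\section{Proofs of Theorems \ref{diagonal} and \ref{allranks}}

In these two theorems we control the primes in a single dyadic range only, so Lemma \ref{MR} does not apply. We use the following substitute. Its proof splits the frequencies according to the size of a Dirichlet polynomial over primes, as in \cite{MR1}, and uses the duality argument of Hal\'asz and Montgomery.

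\begin{lemma}\label{onerange}
Let $c>0$ and let $\Xi\subset\mathbb R$ be finite and non-empty. Fix an integer $k\ge k_0(c,\Xi)$, and let $P$ be large. Let $\mathcal P$ be a set of at least $cP/\log P$ primes in $[P,2P]$, and let $\mathcal M$ be the set of products of $k$ distinct members of $\mathcal P$. Put $T:=P^{k-1}$. Then the set of $u\in\mathbb R$ such that
\[
[u+\xi,u+\xi+1/T]\text{ meets }\log\mathcal M\quad\text{for every }\xi\in\Xi
\]
has measure $\gg_{c,k}(\log P)^{-2k}$.
\end{lemma}

\begin{proof}
Put $F(t):=(\#\mathcal P)^{-1}\sum_{p\in\mathcal P}p^{it}$ and $\delta:=1/(6\#\Xi)$. Choose $t_0>0$ so that $|e^{i\xi t}-1|^2\le\delta$ for $|t|\le t_0$ and $\xi\in\Xi$. Fix $w\in C_c^\infty(0,\infty)$ with $w\ge1_{[1,2]}$, and let $G(t)$ be the left side of \eqref{VK}. The uniform probability measure on $\mathcal P$ is majorised by the weights $w(p/P)\log p/(cP)$.

We first show that, for some $c_1=c_1(c,t_0)>0$,
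\begin{equation}\label{gap}
|F(t)|\le1-c_1\qquad(t_0\le|t|\le P^{3k}).
\end{equation}
The image of the measure $w(u)\,\mathrm du$ under $u\mapsto(Pu)^{it}$ has density $O_{t_0}(1)$ on $\mathbb T$. Majorise an arc of length $\eta$ by a trigonometric polynomial with mean $O(\eta)$ and degree depending only on $\eta$, and apply \eqref{VK}. If $\eta$ is small in terms of $c$ and $t_0$, we find that any such arc contains $p^{it}$ for at most half of the $p\in\mathcal P$. Centring the arc at the argument of $F(t)$ gives \eqref{gap}.

Next let $\mathcal U:=\{|t|\le P^{3k}:|F(t)|\ge(\log P)^{-k}\}$. We claim that
\begin{equation}\label{large}
\int_{\mathcal U}|F(t)|^2\,\mathrm dt\ll_c1,
\end{equation}
with a constant independent of $k$. Let $\mathcal V\subset\mathcal U$ have measure at most $(\log P)^{3k}$, and put $W:=\int_{\mathcal V}|F|^2$. By Cauchy--Schwarz and \eqref{VK} with $B=4k$,
\[
W^2\le\frac1{\#\mathcal P}\sum_{p\in\mathcal P}\Big|\int_{\mathcal V}\overline{F(t)}p^{it}\,\mathrm dt\Big|^2
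\le\frac1c\int_{\mathcal V}\int_{\mathcal V}|F(t)F(t')G(t-t')|\,\mathrm dt\,\mathrm dt'\ll_cW.
\]
So $W\ll_c1$, and $\mathcal V$ has measure $\ll_c(\log P)^{2k}$. It follows that $\mathcal U$ has measure less than $(\log P)^{3k}$. Taking $\mathcal V=\mathcal U$ proves \eqref{large}.

Let $m$ be the product of $k$ independent uniformly chosen members of $\mathcal P$, and put
\[
\psi(u):=T\cdot\mathrm{Prob}\big(\log m\in[u,u+1/T]\big).
\]
Each value of $m$ has probability at most $k!/(\#\mathcal P)^k$, so $\psi\ll_{c,k}(\log P)^k$. Also $\int\psi=1$, and $\psi$ is supported on an interval of length at most $k+1$. Hence $\|\psi\|_2^2\ge1/(k+1)$. The Fourier transform satisfies
\[
|\widehat\psi(t)|^2=K(t/T)|F(t)|^{2k},\qquad K(t):=\Big(\frac{\sin(t/2)}{t/2}\Big)^2.
\]

By \eqref{MVT} we have $\int_{-U}^U|F|^{2k-2}\ll_{c,k}(U/T)(\log P)^{k-1}$ for $U\ge T$. Summing dyadically, and treating $|t|>P^{3k}$ trivially, we get
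\[
\int_{\mathbb R\setminus\mathcal U}|\widehat\psi|^2\ll_{c,k}(\log P)^{-2k}(\log P)^{k-1}+T^2P^{-3k}=o(1).
\]
By \eqref{gap} and \eqref{large}, the integral over $\mathcal U\setminus[-t_0,t_0]$ is $\ll_c(1-c_1)^{2k-2}$. For large $k$, Plancherel's formula therefore gives
\[
\|\psi(\cdot+\xi)-\psi\|_2^2\le2\delta\|\psi\|_2^2\qquad(\xi\in\Xi).
\]

Let $\psi_0$ be the part of $\psi$ that comes from squarefree $m$. The other $m$ have total probability $O_{c,k}(\log P/P)$, so $\|\psi-\psi_0\|_2=o(1)$. Thus $\|\psi_0(\cdot+\xi)-\psi_0\|_2^2\le3\delta\|\psi_0\|_2^2$. Consequently the points $u$ with $\psi_0(u+\xi)=0$ for some $\xi\in\Xi$ carry at most half of $\int\psi_0^2$. Since $\psi_0\ll_{c,k}(\log P)^k$, the remaining points have measure $\gg_{c,k}(\log P)^{-2k}$.
\end{proof}

We apply the lemma in the following way. Let $\ell\in\{1,2\}$. Suppose that for every $u$ supplied by the lemma, a real sequence $a$ takes both signs on the integers $m\le X$ with $\ell^{-1}\log m\in[u+\beta,u+\beta+1/T]$, for some $\beta$ in a fixed finite set. Each sign change accounts for a set of $u$ of measure $O(1/T)$. Hence
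\begin{equation}\label{output}
V(a;X)\gg P^{k-1}(\log P)^{-2k}.
\end{equation}

\subsection{Proof of Theorem \ref{diagonal}}
For large $Y$ put $s:=1+1/\log Y$, and give the prime $p$ the mass $\nu(p):=(s-1)p^{-s}\log p$. Write $\mathbb E$ for summation against $\nu$. By \eqref{moments} and partial summation, as $Y\to\infty$,
\begin{equation}\label{E}
\mathbb E\,1\to1,\qquad\mathbb E|\lambda(p)|^2\to1,\qquad\mathbb E|\lambda(p)|^4=O(1).
\end{equation}

We also need a third moment. In the notation of Section 5,
\[
L^S(s,\Pi,\wedge^2)=\prod_iL^S(s,\sigma_i,\wedge^2)\prod_{i<j}L^S(s,\sigma_i\times\sigma_j).
\]
By Lemma \ref{shahidi}, this function has a pole of some order $\kappa\ge0$ at $s=1$. Its local parameters have modulus at most $R_p^3<p^{3/4}$. So for $s\geq1$ the higher prime powers contribute $\ll\sum_pR_p^3p^{-5/4}\log p\ll1$ to its logarithmic derivative, by \eqref{moments}. Its coefficient at $p$ is
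\[
\tfrac12\Big((|\lambda(p)|^2-1)^2-\big(|\lambda(p)^2-2\overline{\lambda(p)}|^2-1\big)\Big)=2\Re\lambda(p)^3-3|\lambda(p)|^2+1.
\]
The mean of this coefficient therefore tends to $\kappa$, and so
\begin{equation}\label{third}
\mathbb E\,\Re\lambda(p)^3\ge1-o(1).
\end{equation}

For $\ell\in\{1,2\}$ let $\mathcal G_\ell:=\{p:A(p^\ell,p^\ell)<0\}$. Suppose that $\nu(\mathcal G_1)\to0$ along a sequence of $Y$. By \eqref{hecke1} and \eqref{E},
\[
\mathbb E\big||\lambda(p)|^2-1\big|\le\mathbb E(|\lambda(p)|^2-1)+2\nu(\mathcal G_1)\to0.
\]
So $|\lambda(p)|\to1$ in measure. The fourth moment is bounded, and hence $\mathbb E|\lambda(p)|^3\to1$. By \eqref{third}, the non-negative quantity $|\lambda(p)|^3-\Re\lambda(p)^3$ has mean $o(1)$. Thus $\lambda(p)^3\to1$ in measure. By \eqref{hecke2}, $A(p^2,p^2)\to-1$ in measure, and so $\nu(\mathcal G_2)\to1$.

It follows that for every large $Y$ there is $\ell\in\{1,2\}$ with $\nu(\mathcal G_\ell)\gg1$. Under the hypothesis of (ii), $\lambda(p)^3$ cannot tend to $1$ in measure along any sequence, so we may always take $\ell=1$. In particular we can fix $d$ with $A(d,d)<0$.

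If $\eta>0$ is small and fixed, the primes outside $[Y^\eta,Y^{1/\eta}]$ carry at most half of $\nu(\mathcal G_\ell)$. So for some $P\in[Y^\eta,Y^{1/\eta}]$ the set $\mathcal P:=\mathcal G_\ell\cap[P,2P]$ has at least $cP/\log P$ elements. Here $c$ and $\eta$ depend only on $\phi$.

Take $Y:=X^{\eta\varepsilon}$, and let $k$ be the largest integer with $d(2P)^{\ell k}\le X$. Then $k$ is bounded in terms of $\varepsilon$, and it is large when $\varepsilon$ is small. Apply Lemma \ref{onerange} with $\Xi=\{0,-\ell^{-1}\log d\}$. For $m,m'\in\mathcal M$, the coefficient $A(m^\ell,m^\ell)$ has sign $(-1)^k$, while $A(dm'^\ell,dm'^\ell)$ has the opposite sign. By \eqref{output}, the number of sign changes up to $X$ is
\[
\gg P^{k-1}(\log P)^{-2k}\gg X^{1/\ell}P^{-2}(\log X)^{-2k}\gg X^{1/\ell-3\varepsilon}.
\]
This proves both parts. \qed

\subsection{Proof of Theorem \ref{allranks}}
Let $a(m):=\Re\lambda(m)$, and let $\Gamma$, $Q$ and $\mathcal B$ be as in Lemmas \ref{group}--\ref{finite}. Fix a large integer $k$. Define $P$ by $C(2P)^k=X$, where $C$ is a large constant depending on $\phi$.

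Suppose first that $\lambda(p)=0$ for at least half of the primes in $[P,2P]$. Let $\mathcal P$ be the set of these primes, and let $q$ be the least of all primes with $\lambda(q)=0$. By \eqref{hecke1}, the function $A(m,1,\dots,1,m)$ equals $(-1)^k$ on $\mathcal M$ and $(-1)^{k+1}$ on $q\mathcal M$. Lemma \ref{onerange} with $\Xi=\{0,-\log q\}$ gives \eqref{output} for this function.

Otherwise at least half of the primes in $[P,2P]$ lie in $S_Q$. If $\Gamma=\mathbb T$, let $\mathcal P$ be the set of these primes and take $\Xi=\log\mathcal B$. For every $u$ supplied by Lemma \ref{onerange}, the interval $I=[e^u,e^{u+1/T}]$ satisfies the hypothesis of Lemma \ref{circle}. This gives \eqref{output} for $a$.

If $\Gamma$ has finite order $r$, let $\mathcal P$ consist of a proportion at least $1/r$ of these primes, chosen so that $g_0$ is constant on $\mathcal P$. Then $g_0$ is constant on $\mathcal M$. By Lemma \ref{finite}(iii), $a$ is positive on $b_+\mathcal M$ and negative on $b_-\mathcal M$ for some $b_\pm\in\mathcal B$. Lemma \ref{onerange} with $\Xi=-\log\mathcal B$ again gives \eqref{output} for $a$.

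In every case one of the two sequences has $\gg X^{1-1/k}(\log X)^{-2k}$ sign changes up to $X$. Taking $k>1/\varepsilon$ completes the proof. \qed

\end{document}
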